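\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{A short proof of Lipschitz stability for the early-warning
elasto-gravitational inverse source problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Baldassari, de Hoop, Francini and Vessella proved that the gravity
perturbation observed on a ball outside a homogeneous elastic body, during an
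arbitrarily short time, determines the moment tensor and the location of a
source with Lipschitz stability. We give a short proof of their theorem. By
conservation of energy, the observed field is $t^2/2$ times a quadrupole field,
up to an error of order $t^3$. By Euler's identity for homogeneous functions,
that quadrupole field controls the source. Neither finite speed of propagation
nor propagation of smallness is needed, and the same proof covers inhomogeneous
anisotropic media with bounded measurable coefficients.
\end{abstract}

\noindent\textbf{Keywords:} inverse source problems, Lipschitz stability,
elasto-gravitational coupling, Euler's identity.

\smallskip
\noindent\textbf{Mathematics Subject Classification:} 35R30, 35Q86, 35J05, 35L53.

\section{Introduction}

\subsection{Definition of the problem}

An elastic body $\Omega\subset\R^3$, with density $\rho$ and stiffness tensor
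$\C$, is at rest until a force $\bff$ is switched on at time $t=0$. Its
displacement $\bu$ solves
\begin{equation}\label{eq:elastic}
\begin{cases}
\rho\,\bu_{tt}-\dv(\C\nabla\bu)=\bff & \text{in }\Omega\times(0,\infty),\\
(\C\nabla\bu)\nu=0 & \text{on }\partial\Omega\times(0,\infty),\\
\bu(\cdot,0)=\bu_t(\cdot,0)=0 & \text{in }\Omega,
\end{cases}
\end{equation}
where $\nu$ is the outer unit normal. The moving mass perturbs the
gravitational potential by an amount $S$, given at each time by
\begin{equation}\label{eq:poisson}
-\Delta S=\dv(\rho\,\bu\,\chi_\Omega)\quad\text{in }\R^3,
\qquad S\to0\quad\text{as }|x|\to\infty .
\end{equation}
The force has the form
\begin{equation}\label{eq:source}
\bff(x)=-M\nabla\big(q(|x-P|)\big),
\end{equation}
with a known profile $q$. The unknowns are the moment tensor $M$ and the
location $P$. The data are the values of $\nabla S$ on a ball outside $\Omega$
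for $0\le t\le t_0$, where $t_0>0$ may be as small as we please.

\subsection{Context}

Gravity perturbations caused by an earthquake reach an observer before the
seismic waves do. They have been detected for large events
\cite{Montagner,Vallee}, and this has led to proposals for gravity-based early
warning. For a point source in an unbounded homogeneous medium, Harms et al.\
\cite{Harms} computed the perturbation in closed form. Before the arrival of
the P-wave, it is a quadrupole field multiplied by the second time integral of
the seismic moment.

The inverse problem above was formulated by Baldassari, de Hoop, Francini and
Vessella \cite{BHFV}, who proved uniqueness and Lipschitz stability for a
homogeneous isotropic body. Their proof has three stages. Energy estimates on
cones show that $\bu$ vanishes near $\partial\Omega$ for small times. The
propagation of smallness estimate of \cite{ARRV} carries the data from the ball
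to $\partial\Omega$. Finally, $M$ and $P$ are extracted entry by entry, by
testing \eqref{eq:elastic} against the gradients of a list of harmonic
polynomials of degrees two and three. We know of no other proof.

\subsection{Contribution and organization of the paper}

Our proof never moves the data away from the ball where they are measured. It
rests on two facts:
\begin{itemize}
\item At $t=0$ the elastic forces vanish, so $\rho\bu_{tt}=\bff$. The leading
term of $S$ is therefore an explicit quadrupole, whatever the medium.
\item The quadrupole is homogeneous about $P$. Subtracting the Euler identities
of two quadrupoles leaves an equation that is linear in the difference of their
locations.
\end{itemize}
Testing \eqref{eq:elastic} against gradients of harmonic functions is an idea
of \cite{BHFV}; we apply it to the Newtonian kernel. The quadrupole is the one
found in \cite{Harms}. Locating a source by Euler's identity is classical in
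geophysics, under the name of Euler deconvolution \cite{Thompson}; see
\cite{Nara} for magnetic dipoles. Compactness is a familiar tool in
finite-dimensional stability estimates \cite{Bourgeois}, and we use it once, for
a constant that depends only on the geometry. Our contribution is to combine
these ideas into a short proof, which also removes the assumption that the
medium is homogeneous and isotropic. From the literature we use only textbook
facts on linear elastodynamics and harmonic functions.

Section~\ref{sec:direct} gives the early-time expansion of $S$.
Section~\ref{sec:inverse} states the main results and proves them.
Section~\ref{sec:remarks} discusses self-gravitation, and
Appendix~\ref{sec:app} improves the constant for homogeneous media. The proofs
of the main results do not use these last two parts.

\subsection{Notation}

As in \cite{BHFV}, $\Omega$ is a bounded convex open set with $C^2$ boundary,
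and $\Omega_{d}=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)>d\}$. For
matrices, $A\cdot B=A_{ij}B_{ij}$ and $|A|^2=A\cdot A$, with summation over
repeated indices. The space of real symmetric $3\times3$ matrices with zero
trace is denoted by $\mathbb{S}_0$. We write $\|\cdot\|$ for the norm of
$L^2(\Omega)$, and $\Phi(x)=1/(4\pi|x|)$.

The measurement ball is $B=B_{r_0}(\bar x)\subset\R^3\setminus\overline\Omega$.
The closed concentric ball $B'$ of radius $r_0/2$ lies at distance at least
$r_0/2$ from $\Omega$. For a vector field $\bh$ we set
\[
\|\bh\|_*=\max_{B'}\big(|\bh|+|\nabla\bh|\big).
\]
The interior estimates for harmonic functions
\cite[Section 2.2, Theorem 7]{Evans} give $C_0=C_0(r_0)$ such that
\begin{equation}\label{eq:interior}
\|\bh\|_*\le C_0\|\bh\|_{L^2(B)}\qquad\text{whenever }\Delta\bh=0\text{ in }B.
\end{equation}

\section{The direct problem}\label{sec:direct}

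We assume that $\rho$ and $\C$ are bounded and measurable, that
$C_{ijk\ell}=C_{k\ell ij}=C_{jik\ell}$, and that
\[
\rho\ge\rho_0,\qquad
\Lambda_0|A|^2\le\C A\cdot A\le\Lambda|A|^2\quad\text{for all symmetric }A,
\]
with positive constants $\rho_0,\Lambda_0,\Lambda$. The homogeneous isotropic
medium of \cite{BHFV}, with density $\rho_0$ and Lam\'e parameters
$\lambda_0,\mu_0>0$, satisfies this with $\Lambda=3\lambda_0+2\mu_0$.

We fix $d_0>0$ and a profile $q$ such that $q_0(x):=q(|x|)$ is of class $C^2$,
vanishes for $|x|\ge d_0/2$, and has integral $1$ over $\R^3$. A
\emph{source} is a force \eqref{eq:source} with
$M\in\mathbb{S}_0\setminus\{0\}$ and $P\in\Omega_{d_0}$.

\subsection{Existence and representation of solutions}

Let $\bff\in L^2(\Omega,\R^3)$ and
$a(\bu,\bv)=\int_\Omega\C\nabla\bu\cdot\nabla\bv$. The weak form of
\eqref{eq:elastic} is
\begin{equation}\label{eq:weak}
\frac{d^2}{dt^2}\int_\Omega\rho\,\bu\cdot\bv+a(\bu,\bv)=\int_\Omega\bff\cdot\bv
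\qquad\text{for all }\bv\in H^1(\Omega,\R^3).
\end{equation}
We recall the standard well-posedness theorem
\cite[Chapter 3, Section 8]{LM}, which applies by Korn's inequality
\cite[Chapter III]{DL}. For initial data in $H^1\times L^2$, equation
\eqref{eq:weak} has a unique solution in
$C([0,\infty);H^1)\cap C^1([0,\infty);L^2)$, and the energy is conserved when
the force is zero.

Let $\bw$ be the solution with zero force and initial data $(0,\bff/\rho)$.
Then $\bu(t)=\int_0^t\bw(s)\,ds$ is the solution of \eqref{eq:elastic}, and
conservation of energy reads
\begin{equation}\label{eq:energy}
\int_\Omega\rho|\bw_t|^2+a(\bw,\bw)=\int_\Omega\frac{|\bff|^2}{\rho}
\le\frac{\|\bff\|^2}{\rho_0}.
\end{equation}

Equation \eqref{eq:poisson} is understood in the weak sense of \cite{BHFV}:
$\int_{\R^3}\nabla S\cdot\nabla\phi=-\int_\Omega\rho\,\bu\cdot\nabla\phi$ for
all $\phi\in H^1(\R^3)$. By Liouville's theorem its only decaying solution is
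$\Phi*\dv(\rho\,\bu\chi_\Omega)$. Thus, outside $\overline\Omega$,
\begin{equation}\label{eq:newton}
S(\cdot,t)=N[\rho\,\bu(t)],\qquad\text{where}\quad
N[\bh](x):=\int_\Omega\bh(y)\cdot(\nabla\Phi)(x-y)\,dy .
\end{equation}

For a source \eqref{eq:source}, $N[\bff]$ is explicit. Since $q_0$ is radial
with integral $1$, the mean value property gives $\Phi*q_0=\Phi$ for
$|x|>d_0/2$. Hence, outside $\overline\Omega$,
\begin{equation}\label{eq:quadrupole}
N[\bff](x)=-M_{ij}\,\partial_i\partial_j\Phi(x-P)
=-\frac{3}{4\pi}\,\frac{M(x-P)\cdot(x-P)}{|x-P|^5}=:V_{M,P}(x),
\end{equation}
where we used $\operatorname{tr}M=0$.

\subsection{Early-time expansion}

\begin{proposition}\label{p:taylor}
For all $\bff\in L^2(\Omega,\R^3)$, $\bv\in H^1(\Omega,\R^3)$ and $t\ge0$,
\[
\left|\int_\Omega\rho\,\bu(t)\cdot\bv-\frac{t^2}{2}\int_\Omega\bff\cdot\bv\right|
\le\frac{t^3}{6}\sqrt{\frac{\Lambda}{\rho_0}}\;\|\bff\|\,\|\nabla\bv\|.
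\]
\end{proposition}

\begin{proof}
Let $z(t)=\int_\Omega\rho\,\bu(t)\cdot\bv$. The initial conditions and
\eqref{eq:weak} give $z(0)=z'(0)=0$, $z''(0)=\int_\Omega\bff\cdot\bv$ and
$z'''=-a(\bw,\bv)$. By the Cauchy--Schwarz inequality and \eqref{eq:energy},
\[
|z'''|\le a(\bw,\bw)^{1/2}a(\bv,\bv)^{1/2}
\le\sqrt{\Lambda/\rho_0}\;\|\bff\|\,\|\nabla\bv\|.
\]
Taylor's formula concludes the proof.
\end{proof}

\begin{corollary}\label{c:taylor}
There is $C_1=C_1(\Lambda,\rho_0,r_0)>0$ such that, for all
$\bff\in L^2(\Omega,\R^3)$ and $t\ge0$,
\begin{equation}\label{eq:expansion}
\Big\|\nabla S(\cdot,t)-\frac{t^2}{2}\nabla N[\bff]\Big\|_*\le C_1t^3\|\bff\|.
\end{equation}
\end{corollary}

\begin{proof}
In view of \eqref{eq:newton}, apply Proposition~\ref{p:taylor} to
$\bv(y)=(\nabla\partial^\alpha\Phi)(x-y)$, with $x\in B'$ and $|\alpha|=1,2$.
Since $|x-y|\ge r_0/2$ for $y\in\Omega$, the norm $\|\nabla\bv\|$ is bounded in
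terms of $r_0$.
\end{proof}

\section{The inverse problem}\label{sec:inverse}

\subsection{Statement of the main results}

For $j=1,2$, let $\bff^{(j)}$ be a source with moment tensor $M^{(j)}$ and
location $P^{(j)}$, and let $(\bu^{(j)},S^{(j)})$ be the corresponding weak
solution of \eqref{eq:elastic}--\eqref{eq:poisson}. Fix $t_0>0$.

\begin{theorem}[Lipschitz stability]\label{t:stability}
Suppose that $0<m_0\le|M^{(j)}|\le M_0$ for $j=1,2$, and that
\[
\|\nabla S^{(1)}(\cdot,t)-\nabla S^{(2)}(\cdot,t)\|_{L^2(B)}\le\varepsilon
\qquad\text{for }t\in[0,t_0].
\]
Then
\[
|P^{(1)}-P^{(2)}|+|M^{(1)}-M^{(2)}|\le C\varepsilon,
\]
where $C$ depends only on $m_0$, $M_0$, $\rho_0$, $\Lambda$, $t_0$ and the
fixed data $\Omega$, $B$, $q$.
\end{theorem}

\begin{theorem}[uniqueness]\label{t:uniqueness}
If $\nabla S^{(1)}=\nabla S^{(2)}$ in $B\times[0,t_0]$, then $M^{(1)}=M^{(2)}$
and $P^{(1)}=P^{(2)}$.
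\end{theorem}

For a homogeneous isotropic medium these are Theorems 3.1 and 3.2 of
\cite{BHFV}. There $\Omega$, $B$ and $q$ are regarded as fixed, and the constant
produced by the proof also depends on all three.

Throughout the proofs we write $\bg_{M,P}=\nabla V_{M,P}$ and
\[
S=S^{(1)}-S^{(2)},\qquad \bff=\bff^{(1)}-\bff^{(2)},\qquad
\bg=\bg_{M^{(1)},P^{(1)}}-\bg_{M^{(2)},P^{(2)}}.
\]
By linearity and \eqref{eq:quadrupole}, estimate \eqref{eq:expansion} holds for
these differences, with $\nabla N[\bff]=\bg$.

\subsection{Proof of Theorem \ref{t:uniqueness}}

Both theorems rely on the following estimate for quadrupole fields.

\begin{lemma}\label{l:euler}
There is $C_2=C_2(\Omega,B)>0$ such that, for all
$M^{(1)},M^{(2)}\in\mathbb{S}_0$ and $P^{(1)},P^{(2)}\in\Omega$,
\[
|M^{(1)}|\,|P^{(1)}-P^{(2)}|+|M^{(1)}-M^{(2)}|\le C_2\|\bg\|_* .
\]
\end{lemma}

\begin{proof}
We first show that there is $c=c(\Omega,B)>0$ with
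\begin{equation}\label{eq:nondeg}
c\,|\xi|\,|M|\le\max_{B'}\big|(\xi\cdot\nabla)\bg_{M,P}\big|
\qquad\text{for all }\xi\in\R^3,\ M\in\mathbb{S}_0,\ P\in\overline\Omega .
\end{equation}
By scaling we may restrict to the compact set where $|\xi|=|M|=1$. The
right-hand side is continuous on this set, so it suffices to show that it never
vanishes there. If it did, then $(\xi\cdot\nabla)\bg_{M,P}=0$ in
$\R^3\setminus\{P\}$, by analyticity. The field $\bg_{M,P}$ would be constant on
each line parallel to $\xi$ that misses $P$. Since $\bg_{M,P}$ and $V_{M,P}$
tend to zero at infinity, both would vanish identically. By
\eqref{eq:quadrupole} and the symmetry of $M$, this forces $M=0$, a
contradiction.

\medskip
\textbf{Step 1: Location of the source.}
The field $\bg_{M,P}$ is homogeneous of degree $-4$ in $x-P$, so it satisfies
Euler's identity
\[
\big((x-P)\cdot\nabla\big)\bg_{M,P}+4\,\bg_{M,P}=0 .
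\]
Subtracting the identities of the two sources gives
\[
\big((P^{(1)}-P^{(2)})\cdot\nabla\big)\bg_{M^{(1)},P^{(1)}}
=\big((x-P^{(2)})\cdot\nabla\big)\bg+4\,\bg .
\]
With $R=\operatorname{diam}(\Omega\cup B)$, inequality \eqref{eq:nondeg} yields
\begin{equation}\label{eq:location}
c\,|M^{(1)}|\,|P^{(1)}-P^{(2)}|\le(R+4)\|\bg\|_* .
\end{equation}

\textbf{Step 2: Moment tensor.}
The field $\bg_{M,P}(x)$ is linear in $M$ and smooth in
$(x,P)\in B'\times\overline\Omega$. By the mean value inequality, there is
$L=L(r_0)$ such that
$\|\bg_{M,P}-\bg_{M,P'}\|_*\le L|M|\,|P-P'|$ for $P,P'\in\Omega$. Now
\[
\bg_{M^{(1)}-M^{(2)},P^{(2)}}
=\bg+\big(\bg_{M^{(1)},P^{(2)}}-\bg_{M^{(1)},P^{(1)}}\big),
\]
so \eqref{eq:nondeg}, with any unit vector $\xi$, gives
\[
c\,|M^{(1)}-M^{(2)}|\le\|\bg\|_*+L\,|M^{(1)}|\,|P^{(1)}-P^{(2)}|.
\]
Together with \eqref{eq:location}, this proves the lemma.
\end{proof}

If $\nabla S=0$ in $B\times[0,t_0]$, we divide \eqref{eq:expansion} by $t^2$
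and let $t\to0$, which gives $\|\bg\|_*=0$. Since $M^{(1)}\ne0$,
Theorem~\ref{t:uniqueness} follows from Lemma~\ref{l:euler}. \qed

\subsection{Proof of Theorem \ref{t:stability}}

Let $\delta=|P^{(1)}-P^{(2)}|+|M^{(1)}-M^{(2)}|$ and
$\kappa=\min\{1,m_0\}/C_2$. Lemma~\ref{l:euler} gives
$\kappa\delta\le\|\bg\|_*$. From \eqref{eq:source} and the usual $L^2$ estimate
for translations,
\[
\|\bff\|\le\|\nabla q_0\|_{L^2(\R^3)}|M^{(1)}-M^{(2)}|
+M_0\|\nabla^2q_0\|_{L^2(\R^3)}|P^{(1)}-P^{(2)}|\le C_3\delta,
\]
with $C_3=C_3(q,M_0)>0$. Since $\nabla S(\cdot,t)$ is harmonic in $B$,
estimates \eqref{eq:expansion} and \eqref{eq:interior} give, for
$0<t\le t_0$,
\[
\frac{t^2}{2}\kappa\delta\le\frac{t^2}{2}\|\bg\|_*
\le\|\nabla S(\cdot,t)\|_*+C_1t^3\|\bff\|
\le C_0\varepsilon+C_1C_3t^3\delta .
\]
For $t=t_1:=\min\{t_0,\kappa/(4C_1C_3)\}$, the last term is at most half of the
left-hand side. Therefore
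\[
\delta\le\frac{4C_0}{\kappa t_1^2}\,\varepsilon ,
\]
and the proof is complete. \qed

\section{Concluding remarks}\label{sec:remarks}

The proof uses the data at the single time $t_1$, and it uses the elastic
equation only through Proposition~\ref{p:taylor}. For this reason it also
applies to the self-gravitating model described in \cite[Section 1.2]{BHFV} and
left there for future work, in which $\rho\nabla S$ is added to the left-hand
side of the first equation in \eqref{eq:elastic}.

To see this, let $S[\bv]$ be the solution of \eqref{eq:poisson} with $\bv$ in
place of $\bu$, and let $\rho_1=\|\rho\|_{L^\infty}$. The new term replaces $a$
by the symmetric form
\[
b(\bu,\bv)=a(\bu,\bv)-\int_{\R^3}\nabla S[\bu]\cdot\nabla S[\bv],
\qquad\text{where}\quad
\int_{\R^3}|\nabla S[\bv]|^2\le\rho_1\int_\Omega\rho|\bv|^2 .
\]
This perturbation is bounded on $L^2$, so the well-posedness theorem still
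applies and \eqref{eq:energy} holds with $b$ in place of $a$. Let $E(t)$ be the
maximum of $\int_\Omega\rho|\bw_t|^2+a(\bw,\bw)$ over $[0,t]$. Since
$\int_\Omega\rho|\bw(s)|^2\le t^2E(t)$ for $s\le t$, we get
$E(t)\le\|\bff\|^2/\rho_0+\rho_1t^2E(t)$. For $\rho_1t^2\le1/2$ it follows that
$E(t)\le2\|\bff\|^2/\rho_0$, and hence
$|b(\bw,\bv)|\le C\|\bff\|\,\|\bv\|_{H^1}$. Thus \eqref{eq:expansion} holds for
these times. Both theorems follow as before, with a constant that now depends
also on $\rho_1$. We have not considered prestress or rotation.

\appendix

\section{The constant in a homogeneous medium}\label{sec:app}

In the setting of \cite{BHFV} the remainder in \eqref{eq:expansion} vanishes
for small times. This is the counterpart, for a bounded body, of the formula in
\cite{Harms}. Let $\rho=\rho_0$, $\lambda_0$ and $\mu_0$ be constant, and set
$c_0=\sqrt{\Lambda/\rho_0}$ and $\tau=d_0/(2c_0)$.

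\begin{proposition}\label{p:exact}
For a source \eqref{eq:source} and $0\le t\le\tau$, the displacement $\bu(t)$
vanishes near $\partial\Omega$, and $S(\cdot,t)=\frac{t^2}{2}V_{M,P}$ outside
$\overline\Omega$.
\end{proposition}

\begin{proof}
We use the classical weighted energy argument. Let
\[
\psi=\max\{|x-P|-d_0/2-c_0t,\,0\},\qquad
e=\rho_0|\bu_t|^2+\C\nabla\bu\cdot\nabla\bu .
\]
Then $\psi\bff=0$ and $\psi_t=-c_0|\nabla\psi|$ almost everywhere. Since
$\bu=\int_0^t\bw$ belongs to $C^1([0,\infty);H^1)\cap C^2([0,\infty);L^2)$, we
may test the equation with $\psi\bu_t$. For almost every $t$ this gives
\[
\frac{d}{dt}\int_\Omega\psi e
=-\int_\Omega\Big(c_0|\nabla\psi|\,e+2\,\C\nabla\bu\cdot(\bu_t\otimes\nabla\psi)\Big)\le0,
\]
because
$2|\C\nabla\bu\cdot(\bu_t\otimes\nabla\psi)|
\le2(\C\nabla\bu\cdot\nabla\bu)^{1/2}\Lambda^{1/2}|\bu_t||\nabla\psi|
\le c_0|\nabla\psi|\,e$.
Hence $\psi e=0$. As $\psi$ is nonincreasing in $t$, we obtain $\bu=0$ for
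$|x-P|>d_0/2+c_0t$. So $\bu(t)$ has compact support in $\Omega$ for $t\le\tau$.

For $x\notin\overline\Omega$, the field $\bv(y)=(\nabla\Phi)(x-y)$ is harmonic
and divergence free in $\Omega$. Thus $\dv(\C\nabla\bv)=0$, and $a(\bu,\bv)=0$
for $t\le\tau$ by integration by parts. Now \eqref{eq:weak}, \eqref{eq:newton}
and \eqref{eq:quadrupole} give $S_{tt}(x,t)=V_{M,P}(x)$. Integrating twice
proves the formula.
\end{proof}

By Proposition~\ref{p:exact}, Lemma~\ref{l:euler} and \eqref{eq:interior},
Theorem~\ref{t:stability} holds in this case with
\[
C=\frac{2\,C_0C_2}{\min\{1,m_0\}\,\min\{t_0,\tau\}^2},
\]
which depends on neither $q$ nor $M_0$. We also note that the strong form of the
transmission condition in \cite{BHFV} contains $\bu\cdot\nu$, whereas the weak
form used there and here corresponds to $\rho\,\bu\cdot\nu$. Both terms vanish
for $t\le\tau$, so the result holds under either convention.

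\begin{thebibliography}{99}

\bibitem{ARRV}
G.~Alessandrini, L.~Rondi, E.~Rosset, and S.~Vessella,
\emph{The stability for the Cauchy problem for elliptic equations},
Inverse Problems, 25 (2009), 123004.

\bibitem{BHFV}
L.~Baldassari, M.~V. de Hoop, E.~Francini, and S.~Vessella,
\emph{Early-warning inverse source problem for the elasto-gravitational
equations}, SIAM J. Appl. Math., 84 (2024), pp.~831--855. Section and theorem
numbers refer to the preprint arXiv:2304.03118.

\bibitem{Bourgeois}
L.~Bourgeois, \emph{A remark on Lipschitz stability for inverse problems},
C. R. Math. Acad. Sci. Paris, 351 (2013), pp.~187--190.

\bibitem{DL}
G.~Duvaut and J.-L. Lions, \emph{Inequalities in Mechanics and Physics},
Springer, 1976.

\bibitem{Evans}
L.~C. Evans, \emph{Partial Differential Equations},
American Mathematical Society, 1998.

\bibitem{Harms}
J.~Harms, J.-P. Ampuero, M.~Barsuglia, E.~Chassande-Mottin, J.-P. Montagner,
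S.~N. Somala, and B.~F. Whiting,
\emph{Transient gravity perturbations induced by earthquake rupture},
Geophys. J. Int., 201 (2015), pp.~1416--1425.

\bibitem{LM}
J.-L. Lions and E.~Magenes,
\emph{Non-Homogeneous Boundary Value Problems and Applications, Vol.~I},
Springer, 1972.

\bibitem{Montagner}
J.-P. Montagner et al.,
\emph{Prompt gravity signal induced by the 2011 Tohoku-Oki earthquake},
Nat. Commun., 7 (2016), 13349.

\bibitem{Nara}
T.~Nara, S.~Suzuki, and S.~Ando,
\emph{A closed-form formula for magnetic dipole localization by measurement of
its magnetic field and spatial gradients},
IEEE Trans. Magn., 42 (2006), pp.~3291--3293.

\bibitem{Thompson}
D.~T. Thompson,
\emph{EULDPH: A new technique for making computer-assisted depth estimates from
magnetic data}, Geophysics, 47 (1982), pp.~31--37.

\bibitem{Vallee}
M.~Vall\'ee, J.-P. Ampuero, K.~Juhel, P.~Bernard, J.-P. Montagner, and
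M.~Barsuglia,
\emph{Observations and modeling of the elastogravity signals preceding direct
seismic waves}, Science, 358 (2017), pp.~1164--1168.

\end{thebibliography}

\end{document}
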